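\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\adeg}{\widehat{deg}}
\DeclareMathOperator{\avol}{\widehat{vol}}
\newcommand{\hz}{\widehat{h}^{0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pE}{\mathcal{E}}
\newcommand{\pX}{\mathscr{X}}
\newcommand{\pY}{\mathscr{Y}}
\newcommand{\aA}{\mathscr{A}}
\newcommand{\aB}{\mathscr{B}}
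\newcommand{\aD}{\mathscr{D}}
\newcommand{\aE}{\mathscr{E}}
\newcommand{\aH}{\mathscr{H}}
\newcommand{\aL}{\mathscr{L}}
\newcommand{\aM}{\mathscr{M}}
\newcommand{\aN}{\mathscr{N}}
\newcommand{\ov}{\overline}

\title[Arithmetic Hilbert--Samuel for measurable metrics]{An arithmetic Hilbert--Samuel theorem for arbitrary measurable metrics and multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the asymptotic number of integral sections of small $L^p$ norm in the powers of any line bundle on an arithmetic variety, equipped with any measurable hermitian metric. We assume no positivity and no finiteness of energy, and the singularities need not be algebraic. For bundles that are semi-ample and big on the generic fiber and nef on vertical fibers, we also extend the covolume formula of Berman and Freixas i Montplet from semi-positive metrics of finite energy to all measurable metrics. As an application, we construct integral sections of controlled degree and height in multiplier ideals.
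\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The global sections of the powers of a hermitian line bundle on an arithmetic variety form a sequence of normed lattices. The arithmetic Hilbert--Samuel theorem describes their growth, and it comes in two forms. The first expresses their covolumes through the height of the variety. It is due to Gillet--Soul\'e \cite{GS2}, with a second proof by Abbes--Bouche \cite{AB} and an extension by Zhang \cite{Z}. The second form, which is the one used in diophantine applications, counts the lattice points in the unit ball. By work of Moriwaki \cite{M1,M2}, Chen \cite{Ch} and Yuan \cite{Y1,Y2}, it holds for every line bundle with a continuous metric. Its leading coefficient is the arithmetic volume, which equals the height in the nef case.

Many natural metrics, such as Petersson metrics, are singular. Berman and Freixas i Montplet \cite{BF} obtained the covolume formula, in adjoint form, for semi-positive metrics of finite energy. Their preprint states it for a semi-ample and big generic fiber. As explained in \cite{Hou}, the published version proves the underlying convergence of energies for ample bundles, and raises the semi-positive case as a question. Hou \cite{Hou} answered it for bounded metrics; see also Finski \cite{Fi2}. Darvas--Xia allowed an arbitrary twist in the ample case \cite{DX1}. They also computed, over $\CC$, the asymptotic dimension of the spaces of $L^2$ sections for any semi-positive singular metric \cite{DX2}. Finski \cite{Fi1} treated continuous metrics integrated over a measurable subset. The counting form has been extended by Ikoma \cite{Ik} to prescribed vanishing orders, and by Yuan--Zhang \cite{YZ} to adelic line bundles, whose metrics degenerate along a divisor defined over $\QQ$. Thus, as far as we know, the available arithmetic theorems require finite energy, or else poles lying in a proper closed subscheme.

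In this article we remove these hypotheses. Let $\pX$ be an arithmetic variety, that is, an integral scheme, flat and projective over $\ZZ$, with smooth generic fiber. Let $d=n+1\geq2$ be its dimension, and put $X=\pX(\CC)$. Let $\aL$ and $\aN$ be line bundles on $\pX$, inducing $L$ and $N$ on $X$. We write tensor products additively and describe metrics by weights: the length of a section $s$ for the weight $\phi$ is $|s|e^{-\phi}$. On arithmetic varieties, metrics and measures are taken invariant under complex conjugation.

Fix a smooth weight $\phi_N$ on $N$, and a probability measure $\mu$ on $X$ which is \emph{moderate} (\textsection\ref{ss:moderate}), for example a smooth volume form. A \emph{measurable weight} $\phi$ on $L$ is the sum of a smooth weight and a Borel function $X\to[-\infty,+\infty]$. So that non-zero sections have non-zero norm, we require that $\{\phi<+\infty\}$ have positive measure in each connected component of $X$. For $1\leq p<\infty$ we put
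\[
\Lambda_k=H^0(\pX,k\aL+\aN),\qquad
\|s\|_{k\phi,p}=\Big(\int_X\big(|s|e^{-k\phi-\phi_N}\big)^p\,d\mu\Big)^{1/p}\in[0,+\infty].
\]
Let $P_\mu\phi$ be the largest plurisubharmonic (psh) weight on $L$ which is at most $\phi$ almost everywhere for $\mu$. It may be identically $-\infty$ on some components. If $\phi$ is psh and $\mu$ is a volume form, then $P_\mu\phi=\phi$. With $\avol$ denoting the usual arithmetic volume, we define
\begin{equation}\label{eq:defvol}
\avol_\mu(\aL,\phi)=\inf\{\avol(\aL,\psi)\mid\psi\text{ smooth},\ \psi\geq P_\mu\phi\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:A}
For all line bundles $\aL,\aN$, every measurable weight $\phi$ on $L$ and every $p\in[1,\infty)$, we have
\[
\log\#\{s\in\Lambda_k\mid\|s\|_{k\phi,p}\leq1\}=\avol_\mu(\aL,\phi)\frac{k^d}{d!}+o(k^d)\quad\text{as }k\to+\infty.
\]
\end{theorem}

The theorem covers psh weights of infinite energy, with positive Lelong numbers, or with a dense set of poles. It also gives the limiting distribution of the successive minima (Corollary \ref{cor:minima}).

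For covolumes, suppose that $\aL_\QQ$ is semi-ample and big. Define the height $h_{P_\mu\phi}(\pX)\in[-\infty,+\infty)$ as the infimum of the heights $h_\psi(\pX)=(\aL,\psi)^d$ over the smooth psh weights $\psi\geq P_\mu\phi$. This is the height that \cite{BF} attaches to $P_\mu\phi$, and it is finite exactly when $P_\mu\phi$ has finite energy. We write $\adeg$ for minus the logarithm of the covolume, with the value $-\infty$ if some section has infinite norm.

\begin{theorem}\label{thm:B}
Assume that $\aL_\QQ$ is semi-ample and big, and that $\aL$ is nef on vertical fibers. For every line bundle $\aN$ and every measurable weight $\phi$ on $L$,
\[
\lim_{k\to+\infty}\frac{d!}{k^d}\adeg\big(\Lambda_k,\|\cdot\|_{k\phi,2}\big)=h_{P_\mu\phi}(\pX)\quad\text{in }[-\infty,+\infty).
\]
\end{theorem}

The main theorem of the preprint \cite{BF} is the case where $\phi$ is psh of finite energy, $N=K_X$ and $\mu$ is smooth. Log-singular metrics on $N$ are also allowed, since they can be absorbed in $\mu$.

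Beyond finite energy, the count cannot be determined by complex analysis alone. On $\PP^1_\ZZ$, a rotation that moves a logarithmic pole from a rational point to a transcendental one preserves all the analytic data, yet it destroys every non-zero integral section of finite norm. Theorem \ref{thm:A} says that the volumes of the smooth majorants detect all obstructions of this kind. The proof rests on a lower bound for the number of small sections which is uniform in the metric (Theorem \ref{thm:uniform}). The same bound yields an arithmetic counterpart of the H\"ormander--Bombieri existence theorem \cite{Bo}.

\begin{theorem}\label{thm:C}
For each $n\geq1$ there are an integer $b$ and a constant $C$ with the following property. Let $f\in\ZZ[x_0,\dots,x_n]$ be a non-zero form of degree $m\geq 1$, with coefficients bounded by $e^m$, and let $k\geq1$. Then there is a non-zero form $g\in\ZZ[x_0,\dots,x_n]$ of degree $bk$, with coefficients bounded by $e^{Ck}$, such that
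\[
\int_{S^{2n+1}}|g|^2\,|f|^{-2k/m}\,d\sigma\leq e^{Ck}.
\]
Here $\sigma$ is the uniform probability measure on the unit sphere of $\CC^{n+1}$.
\end{theorem}

Thus $g$ belongs to the multiplier ideal of $\frac km\operatorname{div}(f)$, and its size is bounded independently of $m$.

Our method differs from that of \cite{BF}, and uses neither geodesics nor positivity of direct images. Take a large set of sections that are small for a smooth majorant of $\phi$. If some difference of two of them has large $L^p$ norm, we find a suitable point of $X$, and keep a fixed proportion of the sections, with nearby values at that point. Each such step lowers either the dimension of the span of the differences or, by a fixed amount, a Monge--Amp\`ere energy. For integral sections this energy is part of the height of a nef hermitian line bundle, and that bounds the number of steps. The analytic estimate uses the comparison principle and extremal functions in the manner of Ko\l odziej; see \cite{GZ2}. Balancing lost sections against a drop in self-intersection is an idea found in Yuan--T.~Zhang \cite{YTZ}, where it gives upper bounds. We do not prove that the error terms in Theorems \ref{thm:A} and \ref{thm:B} are uniform in $\phi$, and we consider singularities only at archimedean places.

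Section \ref{sec:pp} collects the pluripotential theory that we need. Section \ref{sec:select} contains the selection procedure. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:arith}. In Section \ref{sec:mult} we prove Theorem \ref{thm:C} and give examples showing the limits of the statements.

\section{Pluripotential theory and moderate measures}\label{sec:pp}

In this section and the next, $X$ is a complex projective manifold of pure dimension $n\geq1$, possibly disconnected, and $d=n+1$. We put $dd^c=\frac i\pi\partial\ov\partial$, so that $dd^c\phi$ is the first Chern current of a weight $\phi$. We refer to \cite{BT,GZ2} for the basic facts of Bedford--Taylor theory.

\subsection{Moderate measures and envelopes}\label{ss:moderate}
Fix a K\"ahler form $\omega_X$. A probability measure $\mu$ is \emph{moderate} if there are $\alpha,C>0$ such that
\begin{equation}\label{eq:moderate}
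\int_{X_0}e^{-\alpha(\rho-\sup\rho)}\,d\mu\leq C
\end{equation}
for every component $X_0$ of $X$ and every $\omega_X$-psh function $\rho$ on $X_0$. By scaling, the same then holds, with other constants, for any smooth closed real $(1,1)$-form in place of $\omega_X$. Such a measure does not charge pluripolar sets, because these lie in the polar sets of $\omega_X$-psh functions \cite{GZ1}. Measures with a density in $L^r$, $r>1$, are moderate, by Skoda's uniform integrability theorem and H\"older's inequality. So are Monge--Amp\`ere measures of H\"older continuous potentials \cite{DNS}. We fix a moderate measure $\mu$.

Let us check that $P_\mu\phi$ exists when $\phi$ is a measurable weight on $L$; such envelopes are studied in \cite{GLZ}. We work on a component $X_0$. Choose a smooth weight $\phi_0$ such that $E=X_0\cap\{\phi\leq\phi_0\}$ has positive measure. If $u$ is psh and $u\leq\phi$ almost everywhere, then \eqref{eq:moderate} gives $\mu(E)e^{\alpha\sup(u-\phi_0)}\leq C$. So these weights $u$ are uniformly bounded above. By Choquet's lemma, their regularized supremum equals, outside a pluripolar set, the supremum of a countable subfamily. It is therefore the largest member of the family. If there is no such $u$, we put $P_\mu\phi=-\infty$ on $X_0$.

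For a continuous weight $\psi$, put $\|s\|_{k\psi,\infty}=\sup_X|s|e^{-k\psi-\phi_N}$. The next lemma is a version of the Bernstein--Markov property of determining measures; compare \cite{BBW,Fi1}.

\begin{lemma}\label{lem:BM}
Let $\psi\geq P_\mu\phi$ be a continuous weight and $\varepsilon>0$. For $k$ large and all $s\in H^0(X,kL+N)$, we have $\|s\|_{k\psi,\infty}\leq e^{\varepsilon k}\|s\|_{k\phi,p}$.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $k$ there is a section $s_k$ with $\|s_k\|_{k\psi,\infty}=1$ and $\|s_k\|_{k\phi,p}<e^{-\varepsilon k}$. We may assume that the supremum is attained on a fixed component $X_0$, and we work there. The weights $u_k=\frac1k(\log|s_k|-\phi_N)$ satisfy $dd^cu_k\geq-\frac1kdd^c\phi_N$ and $\sup(u_k-\psi)=0$. After extraction they converge in $L^1$ to a psh weight $u$, and Hartogs' lemma gives $\sup(u-\psi)\geq0$.

Markov's inequality gives $\mu\{u_k>\phi-\varepsilon/2\}\leq e^{-p\varepsilon k/2}$. By the Borel--Cantelli lemma, $\limsup u_k\leq\phi-\varepsilon/2$ almost everywhere for $\mu$. On the other hand, $u\leq(\sup_{k\geq j}u_k)^*$ for every $j$, and negligible sets are pluripolar. Hence $u\leq\limsup u_k$ almost everywhere for $\mu$. It follows that $u+\varepsilon/2\leq P_\mu\phi\leq\psi$, a contradiction.
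\end{proof}

\subsection{The comparison principle}\label{ss:comp}
Let $\omega$ be a smooth closed semi-positive $(1,1)$-form, with $\int_{X_0}\omega^n>0$ for every component $X_0$. We call a weight $w$ on a line bundle $M$ \emph{tame} if it is quasi-psh, satisfies $\omega+dd^cw\geq0$, and is locally bounded on a dense Zariski open set. We then put
\[
\MA(w)=(\omega+dd^cw)^n,
\]
computed on that open set and extended by zero. This finite measure does not charge pluripolar sets, and it is local in the plurifine topology. If $w,w'$ are tame and $w-w'$ is bounded, then $\MA(w)$ and $\MA(w')$ have the same total mass \cite[Thm.~1.16]{BEGZ}. Applying this to $w$ and $\max(w,w'-\varepsilon)$, and letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:comp}
\int_{\{w<w'\}}\MA(w')\leq\int_{\{w<w'\}}\MA(w).
\end{equation}

\begin{lemma}\label{lem:rho}
For every $\beta>0$ there is $c_1>0$ with the following property. Let $T\geq1$, and let $A$ be a compact subset of a component of $X$ with $\mu(A)\geq e^{-\beta T}$. Then there is an $\omega$-psh function $\rho$ with $0\leq\rho\leq T/3$ and $\int_A(\omega+dd^c\rho)^n\geq c_1$.
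\end{lemma}

\begin{proof}
On the component $X_0\supset A$, let $V$ be the regularized supremum of the $\omega$-psh functions that are non-positive on $A$. This function is bounded, non-negative and $\omega$-psh. It vanishes on $A$ outside a pluripolar set, and $(\omega+dd^cV)^n$ is supported on $A$, with mass $\int_{X_0}\omega^n$ \cite{GZ1,BB}. By \eqref{eq:moderate} we have $\mu(A)e^{\alpha\sup V}\leq C$. Hence $\sup V\leq\beta'T$, with $\beta'\geq1$ independent of $A$ and $T$. Take $\rho=V/(3\beta')$ on $X_0$ and $\rho=0$ elsewhere. On $X_0$ we have $\omega+dd^c\rho\geq(\omega+dd^cV)/(3\beta')$, and the lemma follows.
\end{proof}

\subsection{The energy}
For locally bounded psh weights $\psi,\psi'$ on the same line bundle, put
\[
\pE(\psi,\psi')=\sum_{j=0}^n\int_X(\psi-\psi')(dd^c\psi)^j\wedge(dd^c\psi')^{n-j}.
\]
This functional satisfies the cocycle relation and is concave in $\psi$ \cite{BB}. In particular, for $\psi'\leq\psi$,
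\begin{equation}\label{eq:energy}
\int_X(\psi-\psi')(dd^c\psi')^n\leq\pE(\psi,\psi')\leq d\int_X(\psi-\psi')(dd^c\psi')^n.
\end{equation}
The following envelope construction is borrowed from Darvas--Di Nezza--Lu \cite{DDL}. We need it only for Theorem \ref{thm:B}.

\begin{lemma}\label{lem:amplify}
Let $\psi'\leq\psi$ be continuous psh weights on a big line bundle, and let $b\geq1$. There is a locally bounded psh weight $\chi\leq\psi-b(\psi-\psi')$ such that $\pE(\psi,\chi)\leq d\,b^d\,\pE(\psi,\psi')$.
\end{lemma}

\begin{proof}
Let $\chi$ be the largest psh weight below $\psi-b(\psi-\psi')$. It is locally bounded, and $(dd^c\chi)^n$ is carried by the contact set $K$. The psh weight $w=b^{-1}\chi+(1-b^{-1})\psi$ satisfies $w\leq\psi'$, with equality on $K$. The standard inequality $(dd^c\max(w,\psi'))^n\geq\mathbf 1_{\{w\geq\psi'\}}(dd^cw)^n$ gives
\[
(dd^c\chi)^n\leq b^n\mathbf 1_K(dd^cw)^n\leq b^n(dd^c\psi')^n.
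\]
Since $\psi-\chi=b(\psi-\psi')$ on $K$, we conclude by \eqref{eq:energy}.
\end{proof}

\section{Selection in compact sets of sections}\label{sec:select}

\subsection{}
We keep $\mu$ and $\omega$, and fix a very ample line bundle $H$ on $X$ and an exponent $p\in[1,\infty)$. \emph{All constants in this section depend only on $X,H,\omega,\mu,p$.} For an integer $k\geq2$, we say that a line bundle $M$ has \emph{size at most $k$} if $kH-M$ has a section that vanishes identically on no component. Then $H^0(X,M)$ embeds in $H^0(X,kH)$, and its dimension is $O(k^n)$.

To a non-empty compact set $\Sigma\subset H^0(X,M)$ we attach the weight
\[
\psi_\Sigma=\log\max_{s\in\Sigma}|s|.
\]
On each component it is psh or identically $-\infty$. If $\psi_\Sigma(x)>-\infty$, choose $s_x\in\Sigma$ attaining the maximum at $x$, and put
\[
\Pi_x(t)=t-\frac{t(x)}{s_x(x)}s_x,\qquad B(x,T)=\{\psi_{\Pi_x\Sigma}\leq\psi_\Sigma-T\}\subset X.
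\]

\begin{lemma}\label{lem:cover}
There is a constant $C_0$ such that, if $M$ has size at most $k$ and $T\geq0$, then $\{\psi_\Sigma>-\infty\}$ is covered by at most $C_0k^{n^2+n}e^{2nT}$ sets $B(x,T)$.
\end{lemma}

\begin{proof}
Let $V$ be the complex span of $\Sigma$, and $r$ its dimension. We may assume $r\geq1$. On $V^*$ consider the norm $\|\ell\|=\max_\Sigma|\ell|$. By John's theorem there is a hermitian norm $|\cdot|_2$ with $|\ell|_2\leq\|\ell\|\leq\sqrt r\,|\ell|_2$. We give the space $\PP$ of lines in $V^*$ the associated chordal distance $\min_{c\in\CC}|\ell'-c\ell|_2/|\ell'|_2$.

Evaluation defines a map $y\mapsto[\ell_y]$ from $\{\psi_\Sigma>-\infty\}$ to $\PP$. Let $Z$ be the closure of the image of one component. It is a linear projection of that component, embedded by $kH$. So it has dimension $m\leq n$ and degree $O(k^n)$. By Lelong's inequality, a ball of radius $\delta/2\leq 1/2$ centered on $Z$ meets $Z$ in a set of Fubini--Study volume at least $c\,\delta^{2m}$, with $c>0$ depending only on $n$. Taking a maximal $\delta$-separated subset of the image, we cover the image by $O(k^n\delta^{-2n})$ balls of radius $\delta$ centered at points $[\ell_x]$.

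Choose $\delta=e^{-T}/(2\sqrt r)$. Since $r=O(k^n)$, the number of balls is as claimed. If $[\ell_y]$ lies in the ball centered at $[\ell_x]$, then $\|\ell_y-c\ell_x\|\leq\frac12e^{-T}\|\ell_y\|$ for some $c\in\CC$. For $t\in\Sigma$ we have $|t(x)/s_x(x)|\leq1$, and so
\[
|\ell_y(\Pi_xt)|=|(\ell_y-c\ell_x)(\Pi_xt)|\leq2\|\ell_y-c\ell_x\|\leq e^{-T}\|\ell_y\|.
\]
This means that $y\in B(x,T)$.
\end{proof}

\subsection{A uniform drop of energy}
Let $\varphi$ be a tame psh weight on $M$, and put
\[
v_\Sigma=\max(\psi_\Sigma,\varphi).
\]
This is again a tame psh weight. If $\Sigma$ and $\Sigma'$ have the same complex span, then $v_\Sigma-v_{\Sigma'}$ is bounded.

\begin{proposition}\label{prop:drop}
There are constants $c,C_1>0$ with the following property. Let $M$ have size at most $k$, let $\varphi$ be a tame psh weight on $M$, and let $\Sigma\subset H^0(X,M)$ be compact, with
\[
\int_Xe^{p(\psi_\Sigma-\varphi)}\,d\mu>k^{C_1}.
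\]
Then there is a point $x$ with $\psi_\Sigma(x)>-\infty$ such that
\[
\int_X(v_\Sigma-v_{\Sigma'})\MA(v_{\Sigma'})\geq c
\]
for every compact $\Sigma'\subset\Sigma$ that has the same complex span as $\Sigma$ and satisfies $\psi_{\Sigma'}(x)\leq\psi_\Sigma(x)-4$.
\end{proposition}

\begin{proof}
We first choose $x$. Let $K$ be $C_0k^{n^2+n}$ times the number of components of $X$, and put $T_1=\max(8,\log K)$. If we had $\mu\{\varphi<\psi_\Sigma-T\}\leq e^{-(p+1)T}$ for all $T\geq T_1$, the integral in the hypothesis would be at most $e^{pT_1}+p$. Take $C_1$ so that this quantity is at most $k^{C_1}$ for all $k\geq2$. Then there is $T\geq T_1$ with
\[
\mu\{\varphi<\psi_\Sigma-T\}>e^{-(p+1)T}.
\]
By Lemma \ref{lem:cover} and inner regularity, there are a point $x$ and a compact set $A$, contained in one component, such that
\[
A\subset B(x,T)\cap\{\varphi<\psi_\Sigma-T\},\qquad\mu(A)\geq e^{-(p+2n+2)T}.
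\]
Let $\rho$ and $c_1$ be given by Lemma \ref{lem:rho}, with $\beta=p+2n+2$.

Now let $\Sigma'$ be as in the statement. Put $v=v_\Sigma$, $u=v_{\Sigma'}$ and
\[
w=\max(\psi_{\Pi_x\Sigma'},\ \varphi,\ v-T).
\]
Then $w=v-T$ on $A$. For $t\in\Sigma'$ we have $|\Pi_xt-t|\leq e^{-4}|s_x|\leq e^{v-4}$. Since $T\geq4$, we deduce
\begin{equation}\label{eq:uw}
|e^w-e^u|\leq e^{v-4}.
\end{equation}
All the weights below are tame and differ from $v$ by bounded functions, so \eqref{eq:comp} applies to any two of them. We work on a dense Zariski open set where $v$ is locally bounded.

First compare $w$ with $w_1=v+\rho-T+1$. Since $0\leq\rho\leq T/3$ and $T\geq8$, we have $A\subset\{w<w_1\}\subset\{w\leq v-4\}$. Moreover $\MA(w_1)\geq(\omega+dd^c\rho)^n$, because $v$ is psh. Therefore
\[
\int_{\{w\leq v-4\}}\MA(w)\geq\int_{\{w<w_1\}}\MA(w_1)\geq c_1.
\]
Put $w'=\max(w,v-4)$. The measures $\MA(w')$ and $\MA(w)$ agree on $\{w>v-4\}$ and have the same total mass. Hence
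\begin{equation}\label{eq:mass}
\int_{\{w\leq v-4\}}\MA(w')\geq c_1.
\end{equation}

Next compare $u$ with $w_2=\frac12(w'+v)-1$. We claim that
\begin{equation}\label{eq:incl}
\{w\leq v-4\}\subset\{u<w_2\}\subset\{u<v-1\}.
\end{equation}
Where $w\leq v-4$, inequality \eqref{eq:uw} gives $u\leq v-4+\log2<v-3=w_2$. Where $u\geq v-1$, it gives $e^{w'}\leq e^u+e^{v-4}\leq e^{u+1}$, so that $w_2\leq u$. This proves the claim.

Finally, $u\leq v$ and $\MA(w_2)\geq2^{-n}\MA(w')$. From \eqref{eq:comp}, \eqref{eq:mass} and \eqref{eq:incl} we obtain
\[
\int_X(v-u)\MA(u)\geq\int_{\{u<w_2\}}\MA(u)\geq\int_{\{u<w_2\}}\MA(w_2)\geq2^{-n}c_1.\qedhere
\]
\end{proof}

\subsection{The selection theorem}
We now iterate the proposition. For a set $S$ of sections, $S-S$ denotes the set of differences of its elements.

\begin{theorem}\label{thm:select}
There is a constant $C_2$ with the following property. Let $M$ have size at most $k$, and let $\varphi$ be a tame psh weight on $M$. Let $S\subset H^0(X,M)$ be compact, and let $\nu$ be a non-zero finite Borel measure on $S$. Let $\Phi$ be a real function defined on the sets $S'-S'$, for $S'\subset S$ non-empty and compact. Assume that $\Phi$ is non-decreasing for inclusion, and that
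\begin{equation}\label{eq:Phi}
\Phi(\Sigma)-\Phi(\Sigma')\geq\int_X(v_\Sigma-v_{\Sigma'})\MA(v_{\Sigma'})
\end{equation}
whenever $\Sigma'\subset\Sigma$ have the same complex span. Then there is a compact set $S'\subset S$ such that
\begin{gather*}
\log\nu(S')\geq\log\nu(S)-C_2\big(\Phi(S-S)-\Phi(\{0\})\big)-C_2k^n,\\
\int_X(|s|e^{-\varphi})^p\,d\mu\leq k^{C_1}\quad\text{for all }s\in S'-S'.
\end{gather*}
\end{theorem}

\begin{proof}
We construct compact sets $S=S_0\supset S_1\supset\cdots$, and write $\Sigma_i=S_i-S_i$. If $\int e^{p(\psi_{\Sigma_i}-\varphi)}d\mu\leq k^{C_1}$, we stop and put $S'=S_i$. Otherwise, let $x$ be the point given by Proposition \ref{prop:drop} for $\Sigma_i$, and identify the fiber $M_x$ with $\CC$. The set $\{s(x)\mid s\in S_i\}$ has diameter $\Delta=e^{\psi_{\Sigma_i}(x)}$, so it lies in a square of side $\Delta$. Divide this square into $80^2$ equal closed squares. Each has diameter $\sqrt2\Delta/80<e^{-4}\Delta$. For one of them, the set $S_{i+1}$ of sections of $S_i$ whose value at $x$ lies in it satisfies
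\[
\nu(S_{i+1})\geq80^{-2}\nu(S_i),\qquad\psi_{\Sigma_{i+1}}(x)\leq\psi_{\Sigma_i}(x)-4.
\]

At each step, either the dimension of the span of $\Sigma_i$ decreases, or $\Phi(\Sigma_i)$ decreases by at least $c$. Neither quantity ever increases, and $\Phi(\Sigma_i)\geq\Phi(\{0\})$. So the process stops after at most
\[
\dim H^0(X,M)+c^{-1}\big(\Phi(S-S)-\Phi(\{0\})\big)
\]
steps. The theorem follows.
\end{proof}

\section{Measurable metrics and arithmetic intersection theory}\label{sec:arith}

\subsection{Arithmetic volumes}\label{ss:facts}
We return to the arithmetic variety $\pX$. A bar over a line bundle indicates a continuous metric. A global section is \emph{small} if its sup norm is at most $1$, and $\ov\aM$ is \emph{effective} if it has a non-zero small section. We write $\hz(\ov\aM)$ for the logarithm of the number of small sections, and $\avol(\ov\aM)=\limsup d!\,k^{-d}\hz(k\ov\aM)$. We say that $\ov\aM$ is \emph{nef} if its weight is psh and it has non-negative degree on every one-dimensional integral closed subscheme, vertical or horizontal. We use the following known results, which extend to $\QQ$-line bundles by homogeneity.

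\begin{enumerate}
\item[(V1)] The volume is homogeneous of degree $d$, invariant under birational pull-back, and continuous on finite dimensional spaces of hermitian $\QQ$-line bundles. Adding an effective bundle does not decrease it. Moreover $\hz(k\ov\aL+\ov\aN)=\avol(\ov\aL)k^d/d!+o(k^d)$. See \cite{M1,M2,Ch,Y2}.

\item[(V2)] Nef bundles have non-negative intersection numbers, and $\avol(\ov\aA)=\ov\aA^d$ for $\ov\aA$ nef. If $\ov\aA_1,\dots,\ov\aA_n$ are nef, and $e$ is a non-zero global section of a difference $\ov\aE$ of nef bundles, then
\[
\ov\aE\cdot\ov\aA_1\cdots\ov\aA_n\geq-\int_X\log\|e\|\,c_1(\ov\aA_1)\wedge\dots\wedge c_1(\ov\aA_n).
\]
The difference of the two sides is the height of $\operatorname{div}(e)$. See \cite{Z,M1} for smooth metrics and \cite[\S6]{M3} for the passage to continuous ones.

\item[(V3)] (Yuan's inequality \cite{Y1}.) If $\ov\aA$ and $\ov\aB$ are nef, then $\avol(\ov\aA-\ov\aB)\geq\ov\aA^d-d\,\ov\aA^n\cdot\ov\aB$.
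\end{enumerate}

\begin{definition}
A \emph{nef part} of $\ov\aM=(\aM,\phi_M)$ consists of a birational morphism $\pi:\pY\to\pX$ of arithmetic varieties, an integer $q\geq1$, a nef hermitian line bundle $\ov\aA$ on $\pY$, and a non-zero morphism $\iota:\aA\to q\pi^*\aM$ of pointwise norm at most $1$. Its \emph{height} is $q^{-d}\ov\aA^d$. Its \emph{weight} is the weight $\varphi$ on $M$ defined by $\pi^*\varphi=\pi^*\phi_M+\frac1q\log\|\iota\|$.
\end{definition}

By the Poincar\'e--Lelong formula, $\varphi$ is a tame psh weight, and $\varphi\leq\phi_M$. It is the weight for which $\iota$ is generically an isometry. Hence a nef part remains a nef part, with the same weight and height, when $\phi_M$ is increased. The arithmetic Fujita approximation theorem of Chen \cite{Ch} and Yuan \cite{Y2} gives:

\begin{enumerate}
\item[(V4)] If $\ov\aM$ has a smooth metric and $\avol(\ov\aM)>0$, then it has nef parts with heights arbitrarily close to $\avol(\ov\aM)$.
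\end{enumerate}

We also recall two consequences of Minkowski's theory \cite{GS1}. Let $\Lambda$ be a lattice in a normed real vector space of dimension $r$, with unit ball $B$ and successive minima $\lambda_i$. Let $\nu$ be the Lebesgue measure giving $\Lambda$ covolume $1$. Then
\begin{equation}\label{eq:mink}
\begin{split}
\log\#(\Lambda\cap B)&=\sum_i\max(-\log\lambda_i,0)+O(r\log(r+1)),\\
\log\nu(B)&=-\sum_i\log\lambda_i+O(r\log(r+1)).
\end{split}
\end{equation}

\subsection{A uniform lower bound}
Fix a nef hermitian line bundle $\ov\aH$ on $\pX$ with $\ov\aH^d>0$, such that $\aH_\QQ$ is very ample and the metric is smooth with positive curvature. Sizes are measured with respect to $H=\aH_\CC$.

\begin{theorem}\label{thm:uniform}
There is a constant $C$, depending only on $\pX,\ov\aH,\mu,p$, with the following property. Let $\ov\aM$ be a hermitian line bundle of size at most $k$, and let a nef part of $\ov\aM$ be given, with weight $\varphi$ and height $h$. Let $G$ be the set of small sections $s$ of $\ov\aM$ such that $\int_X(|s|e^{-\varphi})^pd\mu\leq1$. Then
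\[
\log\#G\geq\hz(\ov\aM)-C\big(\avol(\ov\aM+\ov\aH)-h\big)-Ck^n\log k.
\]
\end{theorem}

\begin{proof}
Let $r=O(k^n)$ be the rank of $H^0(\pX,\aM)$. For a seminorm on a real space of dimension at most $r$, a ball of radius $R\geq1$ is covered by $(5R)^r$ balls of radius $1/2$. So a finite set of diameter at most $R$ has a subset of diameter at most $1$ containing a proportion at least $(5R)^{-r}$ of its elements. In particular, there is a finite set $S\subset H^0(\pX,\aM)$ such that all the elements of $S-S$ are small and $\log\#S\geq\hz(\ov\aM)-r\log10$.

We construct a function $\Phi$ for Theorem \ref{thm:select}, with $\omega=c_1(\ov\aH)$. Let $(\pi,q,\ov\aA,\iota)$ be the nef part. For $0\in\Sigma\subset S-S$, put
\[
\aA_\Sigma=\iota(\aA)+\sum_{s\in\Sigma}\OO_\pY\,\pi^*s^q\ \subset\ q\pi^*\aM,
\]
where the sums are sums of subsheaves. After blowing up finitely many ideals and resolving the generic fiber, we may assume that all the $\aA_\Sigma$ are invertible. We give $\aA_\Sigma$ the metric induced generically by the weight $q\pi^*v_\Sigma$.

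We claim that $\ov\aA_\Sigma$ is nef. Take local generators $a$ of $\aA$ and $g$ of $\aA_\Sigma$, and write $\iota(a)=f_ag$ and $\pi^*s^q=f_sg$. The functions $f_a$ and $f_s$ have no common zero, and
\[
-\log\|g\|=\max\Big(\log|f_a|-\log\|a\|,\ \max_{s\in\Sigma}\log|f_s|\Big).
\]
So the metric extends continuously, and its weight is psh. The morphisms $\iota:\ov\aA\to\ov\aA_\Sigma$ and $\pi^*s^q:\ov\OO_\pY\to\ov\aA_\Sigma$ have norm at most $1$, where $\OO_\pY$ has the trivial metric. On a given one-dimensional integral closed subscheme, at least one of them is non-zero. Since $\ov\aA$ and $\ov\OO_\pY$ are nef, the degree of $\ov\aA_\Sigma$ on that subscheme is non-negative. This proves the claim.

Put $\ov\aD_\Sigma=\frac1q\ov\aA_\Sigma+\pi^*\ov\aH$ and $\Phi(\Sigma)=\ov\aD_\Sigma^d$. For $\Sigma'\subset\Sigma$, the inclusion $e:\aA_{\Sigma'}\to\aA_\Sigma$ satisfies $-\log\|e\|=q\pi^*(v_\Sigma-v_{\Sigma'})\geq0$. Moreover $c_1(\ov\aD_{\Sigma'})=\pi^*(\omega+dd^cv_{\Sigma'})$ on a dense Zariski open set. By (V2),
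\begin{align*}
\Phi(\Sigma)-\Phi(\Sigma')&=\sum_{j=0}^n(\ov\aD_\Sigma-\ov\aD_{\Sigma'})\cdot\ov\aD_\Sigma^j\cdot\ov\aD_{\Sigma'}^{n-j}\\
&\geq\int_X(v_\Sigma-v_{\Sigma'})\MA(v_{\Sigma'})\geq0.
\end{align*}
So $\Phi$ satisfies the hypotheses of Theorem \ref{thm:select}. By (V2) again, $\Phi(\{0\})\geq h$. Since $v_{S-S}\leq\phi_M$, the inclusion of $\ov\aA_{S-S}$ in $q\pi^*\ov\aM$ has norm at most $1$. Hence
\[
\Phi(S-S)=\avol(\ov\aD_{S-S})\leq\avol(\ov\aM+\ov\aH).
\]

Apply Theorem \ref{thm:select} with the counting measure. We obtain $S'\subset S$, of diameter at most $k^{C_1}$ for the $L^p$ seminorm attached to $\varphi$, with
\[
\log\#S'\geq\log\#S-C_2\big(\avol(\ov\aM+\ov\aH)-h\big)-C_2k^n.
\]
This seminorm is finite on the real span of $S'-S'$. By the first paragraph, there is $S''\subset S'$ of diameter at most $1$ for it, with $\log\#S''\geq\log\#S'-r\log(5k^{C_1})$. For any $s_0\in S''$ we have $S''-s_0\subset G$, and the theorem follows.
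\end{proof}

\subsection{Counting small sections}
The next lemma controls the twist by $\ov\aN=(\aN,\phi_N)$, uniformly in the metric on $\aL$.

\begin{lemma}\label{lem:twist}
Let $\phi_1$ be a smooth weight on $L$. There is a constant $C_3$ such that, for all smooth weights $\psi\leq\phi_1$ and all $k\geq1$,
\[
\avol\big(k(\aL,\psi)+\ov\aN\big)\geq k^d\avol(\aL,\psi)-C_3k^n.
\]
\end{lemma}

\begin{proof}
Choose a nef $\ov\aB$ such that $\ov\aB+\ov\aN$ and $\ov\aB-(\aL,\phi_1)$ are effective; a suitable large multiple of $\ov\aH$ will do. We may assume that $\avol(\aL,\psi)>0$. Take a nef part of $(\aL,\psi)$, and put $\ov\aD=\frac1q\ov\aA$. A multiple of $\pi^*\ov\aB-\ov\aD$ is effective, so (V2) gives $\ov\aD^n\cdot\pi^*\ov\aB\leq\ov\aB^d$. By (V1) and (V3),
\[
\avol\big(k(\aL,\psi)+\ov\aN\big)\geq\avol(k\ov\aD-\pi^*\ov\aB)\geq k^d\,\ov\aD^d-d\,k^n\,\ov\aB^d.
\]
We conclude by (V4).
\end{proof}

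\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $a_k=\log\#\{s\in\Lambda_k\mid\|s\|_{k\phi,p}\leq1\}$. Let $\psi\geq P_\mu\phi$ be smooth and $\varepsilon>0$. By Lemma \ref{lem:BM}, $a_k\leq\hz(k(\aL,\psi+\varepsilon)+\ov\aN)$ for $k$ large. By (V1), letting $\varepsilon\to0$ and varying $\psi$, we get
\[
\limsup_{k\to\infty}d!\,k^{-d}a_k\leq\avol_\mu(\aL,\phi).
\]

We turn to the lower bound. Since $P_\mu\phi$ is upper semi-continuous, there are smooth weights $\phi_j$ decreasing to it, and we may take them invariant under conjugation. Put $\ov\aL_j=(\aL,\phi_j)$. The volumes $V_j=\avol(\ov\aL_j)$ decrease to a limit $V\geq\avol_\mu(\aL,\phi)$. It suffices to show that $\liminf d!\,k^{-d}a_k\geq V$, and we may assume that $V>0$.

Fix $i$, and put $\ov\aM_k=k\ov\aL_i+\ov\aN$. This bundle has size $O(k)$. Let $k\geq 2$ be such that $k^dV>C_3k^n$, and let $j\geq i$. By Lemma \ref{lem:twist} and (V4), the bundle $k\ov\aL_j+\ov\aN$ has a nef part of height at least $k^dV-C_3k^n-1$. Its weight is at most $k\phi_j+\phi_N$, and it is also a nef part of $\ov\aM_k$. Let $G_{k,j}$ be the set of small sections $s$ of $\ov\aM_k$ with $\|s\|_{k\phi_j,p}\leq1$. Theorem \ref{thm:uniform} gives
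\begin{equation}\label{eq:Gkj}
\log\#G_{k,j}\geq\hz(\ov\aM_k)-C\big(\avol(\ov\aM_k+\ov\aH)-k^dV\big)-C'k^n\log k,
\end{equation}
with $C$ and $C'$ independent of $i,j,k$.

The right hand side does not depend on $j$. For fixed $k$, the finite sets $G_{k,j}$ decrease with $j$, so they stabilize. By monotone convergence, every element $s$ of their intersection satisfies
\[
\|s\|_{k\phi,p}\leq\|s\|_{kP_\mu\phi,p}=\lim_j\|s\|_{k\phi_j,p}\leq1.
\]
So the right hand side of \eqref{eq:Gkj} is a lower bound for $a_k$. By (V1), we have $d!\,k^{-d}\hz(\ov\aM_k)\to V_i$ and $k^{-d}\avol(\ov\aM_k+\ov\aH)\to V_i$. Therefore
\[
\liminf_{k\to\infty}d!\,k^{-d}a_k\geq V_i-d!\,C\,(V_i-V).
\]
Letting $i\to\infty$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:minima}
Let $\lambda_{k,1}\leq\lambda_{k,2}\leq\cdots$ be the successive minima, for $\|\cdot\|_{k\phi,p}$, of the lattice of elements of $\Lambda_k$ of finite norm. The function $F(t)=\avol_\mu(\aL,\phi+t)$ is convex, and wherever it is differentiable,
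\[
\#\{i\mid\lambda_{k,i}\leq e^{kt}\}=F'(t)\frac{k^n}{d!}+o(k^n).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:A} to $\phi+t$, and use \eqref{eq:mink}. We find that the convex functions $k^{-n}\sum_i\max(t-k^{-1}\log\lambda_{k,i},0)$ converge pointwise to $F(t)/d!$. Their right derivatives therefore converge wherever $F$ is differentiable.
\end{proof}

\subsection{Covolumes}
We now assume that $\aL_\QQ$ is semi-ample and big, and that $\aL$ is nef on vertical fibers. Let $r_k=(L^n)k^n/n!+o(k^n)$ be the rank of $\Lambda_k$, and let $\nu_k$ be the Lebesgue measure on $\Lambda_k\otimes\RR$ giving $\Lambda_k$ covolume $1$. Then
\begin{equation}\label{eq:degball}
\adeg(\Lambda_k,\|\cdot\|_{k\phi,2})=\log\nu_k\{\|s\|_{k\phi,2}\leq1\}+O(k^n\log k).
\end{equation}
Both sides are $-\infty$ if some section has infinite norm.

For smooth psh weights we have $h_\psi(\pX)-h_{\psi'}(\pX)=\pE(\psi,\psi')$, and the classical Hilbert--Samuel formula reads
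\begin{equation}\label{eq:smoothHS}
\log\nu_k\{\|s\|_{k\psi,\infty}\leq1\}=h_\psi(\pX)\frac{k^d}{d!}+o(k^d).
\end{equation}
Let us recall how it follows from \textsection\ref{ss:facts}. Adding a constant to $\psi$ changes both sides by the same amount, up to $o(k^d)$. Since $\aL_\QQ$ is semi-ample, $(\aL,\psi)$ is nef once this constant is large. The section ring of $\aL_\QQ$ is finitely generated, and $\bigoplus_k\Lambda_k\otimes\QQ$ is a finite module over it. So we may also assume that $\Lambda_k\otimes\QQ$ is spanned by small sections for large $k$. Then \eqref{eq:smoothHS} follows from \eqref{eq:mink}, (V1) and (V2).

Every psh weight on $L$ is the decreasing limit of smooth psh weights. Indeed, on each component a multiple of $L$ is the pull-back of $\OO(1)$ by a birational morphism onto a normal projective variety. Psh weights descend to this variety, where the approximation theorem of Coman--Guedj--Zeriahi \cite[Cor.~1.2]{CGZ} applies. The energy is continuous along decreasing sequences \cite{BEGZ}, so our definition of the height agrees with that of \cite{BF}.

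\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:BM}, \eqref{eq:degball} and \eqref{eq:smoothHS} show that the upper limit is at most $h_{P_\mu\phi}(\pX)$. For the lower limit we may assume that this height is finite. Then $P_\mu\phi$ is not identically $-\infty$ on any component. Choose smooth psh weights $\phi_j$, invariant under conjugation and decreasing to $P_\mu\phi$. The heights $h_j=h_{\phi_j}(\pX)$ decrease to a limit $h\geq h_{P_\mu\phi}(\pX)$.

Since $L$ is big, there are $k_0\geq1$ and $t\in H^0(X,k_0L-N)$ vanishing identically on no component. Since $\mu$ is moderate, there is $b\geq4$ such that $\|t\|^{-4/b}$ is $\mu$-integrable, for one and hence for any smooth metric. Now fix $i$, and rescale $t$ so that
\[
\tau:=|t|e^{\phi_N-k_0\phi_i}\leq1.
\]
Constants with an index $i$ below may depend on $i$, but not on $j$ or $k$.

Let $j\geq i$. By Lemma \ref{lem:amplify}, there is a locally bounded psh weight $\chi$ with
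\[
\chi\leq\phi_i-b(\phi_i-\phi_j),\qquad\pE(\phi_i,\chi)\leq d\,b^d(h_i-h).
\]
Put $l=k+k_0$ and $B_k=\{s\in\Lambda_k\otimes\RR\mid\|s\|_{k\phi_i,\infty}\leq1/2\}$. We apply Theorem \ref{thm:select} with exponent $1$ and $\omega=dd^c\phi_1$, to the data
\[
M=lL,\qquad\varphi=l\chi,\qquad S=tB_k,\qquad\Phi(\Sigma)=\pE\big(v_\Sigma+\phi_1,(l+1)\chi\big).
\]
The measure on $S$ is the image of $\nu_k$. By the cocycle relation and \eqref{eq:energy}, $\Phi$ is non-decreasing and satisfies \eqref{eq:Phi}. It is non-negative, because $\chi\leq\phi_1$. Also $v_{S-S}\leq l\phi_i$, so that $v_{S-S}+\phi_1\leq(l+1)\phi_i+\sup(\phi_1-\phi_i)$. Hence
\[
\Phi(S-S)\leq(l+1)^d\pE(\phi_i,\chi)+O_i(k^n)\leq d\,b^d(h_i-h)k^d+O_i(k^n).
\]
We obtain a compact set $B'\subset B_k$ such that
\begin{equation}\label{eq:Bprime}
\log\nu_k(B')\geq\log\nu_k(B_k)-C(h_i-h)k^d-O_i(k^n),
\end{equation}
and such that $W=|st|e^{-l\chi}$ satisfies $\int W\,d\mu\leq k^C$ for every $s\in B'-B'$. The constant $C$ is independent of $i,j,k$.

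For such a section $s$, put $f=|s|e^{-k\phi_i-\phi_N}$. Since $f\leq1$ and $\phi_j\leq\phi_i$, we have
\[
\big(|s|e^{-k\phi_j-\phi_N}\big)^b=f^be^{kb(\phi_i-\phi_j)}\leq fe^{l(\phi_i-\chi)}=\tau^{-1}W.
\]
As $4/b\leq1$, the inequalities of Cauchy--Schwarz and Jensen give
\[
\|s\|_{k\phi_j,2}\leq\Big(\int_X\tau^{-4/b}d\mu\Big)^{1/4}\Big(\int_XW^{4/b}d\mu\Big)^{1/4}\leq C_ik^C.
\]
So a translate of $B'$ lies in the ball of radius $C_ik^C$ for $\|\cdot\|_{k\phi_j,2}$. With \eqref{eq:Bprime}, this yields
\[
\log\nu_k\{\|s\|_{k\phi_j,2}\leq1\}\geq\log\nu_k(B_k)-C(h_i-h)k^d-O_i(k^n\log k).
\]
The right hand side does not depend on $j$. As $j\to\infty$, the compact balls on the left decrease to the unit ball of $\|\cdot\|_{kP_\mu\phi,2}$, which is contained in that of $\|\cdot\|_{k\phi,2}$. By \eqref{eq:degball} and \eqref{eq:smoothHS},
\[
\liminf_{k\to\infty}\frac{d!}{k^d}\adeg(\Lambda_k,\|\cdot\|_{k\phi,2})\geq h_i-d!\,C\,(h_i-h).
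\]
Letting $i\to\infty$ completes the proof.
\end{proof}

\section{Integral sections of multiplier ideals}\label{sec:mult}

\subsection{An existence theorem}
Theorem \ref{thm:C} is a special case of the following statement, valid on any arithmetic variety. We keep the bundle $\ov\aH$ of Section \ref{sec:arith}.

\begin{theorem}\label{thm:exist}
There is an integer $b$, depending only on $\pX,\ov\aH,\mu,p$, with the following property. For all $m,k\geq1$ and every non-zero small section $f$ of $m\ov\aH$, there is a non-zero small section $g$ of $bk\ov\aH$ such that
\[
\int_X\|g\|^p\,\|f\|^{-pk/m}\,d\mu\leq1.
\]
\end{theorem}

\begin{proof}
Let $b\geq2$ and $\ov\aM=bk\ov\aH$, which has size at most $bk$. Take $\pY=\pX$, $q=m$, $\ov\aA=(b-1)km\ov\aH$, and let $\iota$ be multiplication by $f^k$. This is a nef part of $\ov\aM$, with weight $\phi_M+\frac km\log\|f\|$ and height $h=(bk-k)^d\,\ov\aH^d$. We have
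\[
\avol(\ov\aM+\ov\aH)-h=\big((bk+1)^d-(bk-k)^d\big)\ov\aH^d=O\big(b^{-1}(bk)^d\big).
\]
So the lower bound in Theorem \ref{thm:uniform} equals $(bk)^d\big(\ov\aH^d/d!+o(1)\big)$ as $b\to\infty$, uniformly in $k,m,f$. It is positive for $b$ large, and then $G$ contains a non-zero section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\pX=\PP^n_\ZZ$, $p=2$, and let $\mu$ be the Fubini--Study probability measure. Let $\ov\aH$ be $\OO(1)$, with the Fubini--Study norm multiplied by $e^{-a}$, where $a=1+\log(n+1)$. On the unit sphere $|f|\leq e^{am}$, so $f$ is small. Theorem \ref{thm:exist} gives a non-zero integral form $g$ of degree $bk$ with $|g|\leq e^{abk}$ on the sphere and $\int|g|^2|f|^{-2k/m}d\sigma\leq e^{2abk}$. By Cauchy's inequalities, the coefficients of $g$ are at most $e^{abk}(n+1)^{bk/2}$.
\end{proof}

\subsection{Examples}
We take $\pX=\PP^1_\ZZ$, $\aL=\OO(1)$, $\aN$ trivial and $p=2$. Let $\phi_0=\frac12\log(1+|z|^2)$, and let $\mu$ be the Fubini--Study probability measure. For $0<a<1$, consider the psh weight $\phi^a=a\log|z|+(1-a)\phi_0$. The sections of finite norm are spanned by the monomials $z^j$ with $ka-1<j\leq k$. These are orthogonal, and in terms of the beta function,
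\begin{equation}\label{eq:beta}
\|z^j\|^2_{k\phi^a,2}=\mathrm B(j+1-ka,\,k-j+1).
\end{equation}

\begin{remark}
The volume detects the arithmetic nature of the poles. By \eqref{eq:beta}, the monomials with $j\geq ka$ have norm at most $e^{-k}$ for the weight $\phi^a+1$. So $\avol_\mu(\aL,\phi^a+1)>0$. Now move the pole to a real transcendental point by a rotation in $\mathrm{SO}(2)$. For $ka\geq1$, a section of finite norm must vanish at that point, so no non-zero integral section has finite norm. By Theorem \ref{thm:A}, the volumes of the smooth majorants of the rotated weight have infimum $0$.
\end{remark}

\begin{remark}
In infinite energy, one cannot obtain a covolume formula by restricting to the lattice $\Lambda_k'$ of sections of finite norm. For $a$ irrational, put $\theta_k=\lceil ka\rceil-ka$. Then \eqref{eq:beta} gives
\[
\adeg(\Lambda_k',\|\cdot\|_{k\phi^a,2})=\tfrac12\log\theta_k+O(k^2).
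\]
Choose $a$ such that $\theta_k<e^{-k^3}$ for infinitely many $k$. Since also $\theta_k>1/2$ for infinitely many $k$, the sequence $k^{-2}\adeg\Lambda_k'$ has no limit in $[-\infty,+\infty]$. This is why the general statement, Theorem \ref{thm:A}, takes the counting form.
\end{remark}

\begin{remark}
Theorem \ref{thm:A} fails for general absolutely continuous measures. Let $\delta$ be the chordal distance to a real transcendental point $x$, and put $\phi=\phi_0-\log(1-\log\delta)+t$. This weight is psh of finite energy. For $t$ large its height is positive, and then so is \eqref{eq:defvol}, by Minkowski's theorem. Let $\mu$ be a volume form with density comparable to $\delta^{-2}(1-\log\delta)^{-2}$. For $k\geq1$, every section of finite norm vanishes at $x$, so the only integral one is $0$. The theorem also fails for $p=\infty$: for a psh weight of finite energy with a dense set of poles, every non-zero section has infinite sup norm.
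\end{remark}

\end{document}
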